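\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Pulsating fronts without principal eigenfunction]{Pulsating fronts for nonlocal dispersion without principal eigenfunction: classification and failure of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fronts of
$$\frac{\partial u}{\partial t}=J*u-u+f(x,u),\qquad t\in\R,\ x\in\R^N,$$
with a periodic KPP nonlinearity, when the linearization at $0$ has no principal eigenfunction. This case was left open by Coville, D\'avila and Mart\'\i nez. For a growth rate with one nondegenerate maximum per cell, we find all the fronts whose speed exceeds an explicit threshold, the limit at the zero state being taken almost everywhere. The fronts of one given speed are in order preserving bijection with the finite positive measures on a circle. For a class of media which includes smooth logistic examples, this covers every speed from the minimal one on. Thus uniqueness up to translation fails. Convergence fails too: in these media the solution starting from a step function has a continuum of distinct limits and converges to no front.
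\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invasion fronts of the nonlocal equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=J*u-u+f(x,u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
in which $J$ is a probability density and $f$ is of KPP type in $u$ and periodic in $x$. Periodic always means $\Z^N$-periodic. Fix a unit vector $e$. A pulsating front of speed $c$ is an entire solution $u(t,x)=\psi(x\cdot e+ct,x)$, with $\psi$ periodic in its second variable and
\begin{equation}\label{limits}
\psi(-\infty,x)=0,\qquad \psi(+\infty,x)=p(x),
\end{equation}
where $p$ is the positive periodic stationary solution.

For local diffusion the picture goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. In periodic media, fronts exist for all speeds $c\ge c_e^*$ \cite{BHR,W}, and the front of a given speed is unique up to translation \cite{HR}. In dimension one, solutions with step-like or compactly supported data converge to the front of minimal speed \cite{Gi,HNRR}.

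For \eqref{eq} in a homogeneous medium, uniqueness of the travelling wave was proved by Carr and Chmaj \cite{CC}. In periodic media, Coville, D\'avila and Mart\'\i nez \cite{CDM} constructed fronts for all $c\ge c_e^*$. Shen and Zhang \cite{SZ2} constructed them for $c>c_e^*$, with uniqueness and stability in a suitable class; see also \cite{RSZ}. Here
$$c_e^*=\inf_{\lambda>0}\frac{-\mu_\lambda}{\lambda},\qquad J_\lambda(x)=J(x)e^{-\lambda x\cdot e},$$
and $\mu_\lambda$ is the supremum of the numbers $\mu$ for which $J_\lambda*\varphi-\varphi+f_u(x,0)\varphi+\mu\varphi\le0$ has a positive continuous periodic solution. These works assume that a principal eigenfunction exists, which need not be the case \cite{Co1,SZ1}. Without this assumption $c_e^*$ is still the spreading speed \cite{SZ3}, and the eigenfunction is replaced by a measure \cite{Co2,VX}. The compactness approach of \cite{FZ} requires $f$ to have Lipschitz constant less than one, which excludes the situation below. The authors of \cite{CDM} asked whether fronts of some kind exist in the absence of a principal eigenfunction, and expected them to be qualitatively different. We show that they exist, we classify them, and we prove that both uniqueness and convergence break down.

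We assume that
\begin{equation}\label{hJ}
\begin{gathered}
J\ge0\text{ is smooth, even and supported in the unit ball},\\
\textstyle\int J=1,\qquad J(0)>0,
\end{gathered}
\end{equation}
and that $f(x,u)=u\,(1+a(x)-q(x,u))$, where
\begin{equation}\label{hf}
\left\{\begin{aligned}
&a\text{ and }q\text{ are continuous and periodic in }x,\quad q(\cdot,0)=0,\\
&q\text{ is strictly increasing in $u$, and locally Lipschitz in $u$ uniformly in }x,\\
&f(\cdot,M)\le0\text{ for some }M>0 .
\end{aligned}\right.
\end{equation}
These conditions are implied by those of \cite{CDM}. Note that $a=f_u(\cdot,0)-1$. Let $\Q=[-\frac12,\frac12)^N$. We suppose that
$$A:=\max a=a(0)>0,$$
and that $b:=A-a$ satisfies, for some $\alpha>1$ and $\kappa,\delta>0$,
\begin{equation}\label{hb}
|x|\le Cb(x)^\delta\ \text{ in }\Q,\qquad |\{x\in\Q:b(x)<\eps\}|=\kappa\eps^\alpha+O(\eps^{\alpha+\delta})\ \text{ as }\eps\to0.
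\end{equation}
If $N\ge3$ and $a\in C^3$ has a single, nondegenerate, global maximum in $\Q$, then \eqref{hb} holds with $\alpha=N/2$. (For smooth $a$ and $N\le2$ there is always a principal eigenfunction \cite{Co1}.) The state $p$ exists and is unique; see \cite[Theorem 1.1]{CDM}, or the proof of Corollary~\ref{reg} for nonsmooth $f$.

Since $1/b\in L^1(\Q)$, there are $\rho(\lambda)>0$ and a positive continuous periodic function $\phi_\lambda$ with
\begin{equation}\label{rho}
J_\lambda*(\phi_\lambda/b)=\rho(\lambda)\phi_\lambda .
\end{equation}
There is no principal eigenfunction for $\mu_0$ exactly when $\rho(0)\le1$, and then $\mu_0=-A$ (Lemma~\ref{lrho}). So $A>0$ is just the instability of $0$. From now on we assume
\begin{equation}\label{hrho}
\rho(0)<1 .
\end{equation}
Let $\lambda_0$ be the positive root of $\rho(\lambda)=1$, and $c_0=A/\lambda_0$. We call a speed $c$ \emph{singular} in the following two cases:
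\begin{itemize}
\item[(I)] $c>c_0$;
\item[(II)] $c=c_0$, $\alpha>2$ and
$\displaystyle D:=\frac{\rho'(\lambda_0)}{c_0}-\frac{\int_\Q\phi_{\lambda_0}\phi_{-\lambda_0}b^{-2}}{\int_\Q\phi_{\lambda_0}\phi_{-\lambda_0}b^{-1}}>0$.
\end{itemize}
In case (II) one has $c_0=c_e^*$ (Lemma~\ref{lres}), so that every speed $c\ge c_e^*$ is singular.

A model to keep in mind is
\begin{equation}\label{model}
f(x,u)=u\Big(1+A-\tau\sum_{i=1}^N\sin^2\pi x_i-u\Big).
\end{equation}
Here $\rho$ is proportional to $1/\tau$, so \eqref{hrho} holds if $N\ge3$ and $\tau$ is large. Moreover $\rho$, $\phi_\lambda$ and $\lambda_0$ do not depend on $A$, so (II) occurs if also $N\ge5$ and $A$ is small. With $b=\tau|\sin\pi x|^{1/3}$ both cases occur in dimension one.

By a \emph{front} of speed $c>0$ we mean a bounded measurable $\psi\ge0$, periodic in $x$, such that for almost every $x$ the function $t\mapsto\psi(x\cdot e+ct,x)$ is absolutely continuous and \eqref{eq}, \eqref{limits} hold. Fronts that agree for almost every $x$ are identified. No monotonicity or decay rate is assumed. The main result is the following classification.

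\begin{theorem}\label{T1}
Assume \eqref{hJ}--\eqref{hb} and \eqref{hrho}, and let $c$ be singular. There is a bijection $\psi\mapsto\nu_\psi$ from the set of fronts of speed $c$ onto the set of nonzero finite positive Borel measures on the circle $\R/\Z$, such that
$$\psi_1\le\psi_2\iff\nu_{\psi_1}\le\nu_{\psi_2},\qquad \nu_{\psi(\cdot+s,\cdot)}=e^{As/c}\nu_\psi .$$
In particular, the fronts of speed $c$ modulo translations correspond one to one to the probability measures on the circle.
\end{theorem}

The measure is given by an explicit limit, formula \eqref{defnu}. The next result shows that the almost everywhere limit in the definition of a front cannot be replaced by a uniform one.

\begin{theorem}\label{T2}
Under the same assumptions, every front of speed $c$ has a representative which is continuous, nondecreasing in $s$, and solves the equation at every point. It satisfies $\psi(+\infty,\cdot)=p$ uniformly, and
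$$\psi(-\infty,x)=0\ \text{ if }x\notin\Z^N,\qquad \psi(-\infty,x)=u_*\ \text{ if }x\in\Z^N,$$
where $u_*>0$ is defined by $f(0,u_*)=u_*$.
\end{theorem}

The circle also appears in the Cauchy problem. Let $\Lambda$ be the super-logarithm,
$$\Lambda(r)=r\ \ (0\le r\le1),\qquad \Lambda(r)=1+\Lambda(\log r)\ \ (r\ge1).$$
It is increasing, unbounded and $1$-Lipschitz. Consider a bounded measurable datum $u_0\ge0$, not almost everywhere zero, such that
\begin{equation}\label{data}
\left\{\begin{aligned}
&u_0\le C\min\{e^{Ax\cdot e/c},\,J*u_0\},\\
&\text{in case (I) only, also }u_0\ge C^{-1}e^{Ax\cdot e/c}\text{ for }x\cdot e\le0 .
\end{aligned}\right.
\end{equation}
In case (I) an example is $\min\{1,e^{Ax\cdot e/c}\}$. In case (II) the step function $\one_{\{x\cdot e\ge0\}}$ and all continuous compactly supported data are allowed.

\begin{theorem}\label{T3}
Under the same assumptions, let $u$ solve \eqref{eq} for $t>0$ with a datum satisfying \eqref{data}. For each $\theta\in\R/\Z$ there are $t_n\to\infty$ and $k_n\in\Z^N$ with
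$$\Lambda(t_n)\to\theta\pmod 1,\qquad k_n\cdot e+ct_n=O(\log t_n),$$
such that $u(t+t_n,x+k_n)$ converges, for almost every $x$ and locally uniformly in $t$, to a nonstationary entire solution $u_\theta$. If $\theta\ne\theta'$, then $u_{\theta'}$ is not a space-time translate of $u_\theta$.

Consequently there is no front $\psi$, of any speed, and no function $X(t)$ such that
\begin{equation}\label{conv}
\sup_{y\in\R^N}\int_{B_1(y)}|u(t,x)-\psi(x\cdot e+X(t),x)|\,dx\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

Thus the convergence theorem of \cite{KPP} is false for step data in the smooth periodic logistic equation \eqref{model}, with $N\ge5$, $\tau$ large and $A$ small. Non-convergence is known for Fisher's equation when the initial tail oscillates \cite{Y}. Here the oscillation is produced by the equation itself.

Several of the ideas below have antecedents. The use of the two-sided Laplace transform comes from \cite{CC,CDM}. Hamel and Nadirashvili \cite{HN} described entire solutions of the Fisher--KPP equation by measures, and trapped solutions between the maximum and the sum of given ones. Their measures mix different speeds and directions, while ours describe one speed and one direction. The obstruction to uniform decay in Theorem~\ref{T2} is akin to the effect of a strong localized inhomogeneity in \cite{NRRZ,LZ}. Griette \cite{Gr} constructed measure-valued waves in a phenotype-structured model without principal eigenfunction. The link between the scales $t$ and $\log t$ was found, for branching processes with condensation, by Dereich, Mailler and M\"orters \cite{DMM}. The super-logarithmic scale appears in a probabilistic recursion in \cite{AKM}.

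We end with the limits of our results. We do not treat the nonsingular speeds in $[c_e^*,c_0]$. For $c<c_0$ the decay rate predicted by linearization exceeds $\lambda_0$, and the corresponding eigenfunction exists. Nor do we treat the threshold $\rho(0)=1$ or several maxima per cell. Finally, we do not prove that the limits $u_\theta$ are themselves fronts.

\section{Scheme of the proof}

Throughout, $c$ is a singular speed, $g(x,u)=(a(x)-q(x,u))u$, and
$$m=1\ \text{ in case (I)},\qquad m=2\ \text{ in case (II)},\qquad \beta=\alpha-m>0 .$$
We decrease $\delta$ so that $\delta<\min\{1,\beta\}$. Domains of integration such as $\{b<\eps\}$ are subsets of $\Q$. Integrals of powers of $b$ and $|\log b|$ are estimated from \eqref{hb} by dyadic decomposition, without further comment.

For a function or a measure $v$ in the time variable we write
$$\hat v_\eps=\int_\R e^{-(A-\eps)t}v(t)\,dt,\qquad 0\le\eps\le\eps_0 .$$
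The number $\eps_0\le\min\{A/4,e^{-e}\}$ depends only on $J,f,e,c,M$. It is taken small enough for Lemmas~\ref{lres} and \ref{lspike}. We may enlarge $M$ so that it bounds the solutions under consideration.

The rest of this section is an informal outline. Given a front $u$, let $F(\eps)=J*\hat u_\eps(0)$. At a point $x$ where $b$ is small, $u$ grows like $F(b(x))e^{a(x)t}$ until it saturates. This gives $\eps\hat u_\eps(x)\approx F(b(x))^{1-\eps/A}$. Away from the maximum of $a$ the equation is essentially linear, and the linear operator can be inverted (Section~\ref{s3}). The result is the closed relation
$$\eps^mF(\eps)\approx\gamma\int F(b(y))^{1-\eps/A}\,dy .$$
Where it matters $F(b)$ is close to $b^{-\alpha}$, so that $F(b)^{-\eps/A}\approx b^{\alpha\eps/A}$. The relation is then linear, and it transports mass from the scale $1/b$ to the scale $1/\eps\asymp\log(1/b)$. In the coordinate $\Lambda(1/b)$ this is a translation by one unit, with very small errors. After a suitable weighting, the measure $F(b(x))\,dx$ is therefore asymptotically $1$-periodic in this coordinate. Its limit is $\nu_\psi$.

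Section~\ref{s4} contains the estimates on Laplace transforms and Section~\ref{s5} the weights. We define $\nu_\psi$ in Section~\ref{s6} and show in Section~\ref{s7} that it determines $\psi$. In Section~\ref{s8} we prove that a solution started at time $-T$ carries mass only near the scales $T,\log T,\log\log T,\dots$ This yields, in Section~\ref{s9}, both the fronts associated with Dirac masses and Theorem~\ref{T3}.

\section{The linear operators}\label{s3}

We recall from \cite[Propositions 3.2 and 3.3]{CDM} three facts, valid for continuous periodic $a$: one has $-\mu_\lambda\ge A$; the inequality is strict if and only if there is a principal eigenfunction; and $-\mu_\lambda$ is convex in $\lambda$.

\begin{lemma}\label{lrho}
The function $\rho$ is analytic, even and log-convex, and it tends to $+\infty$. Moreover $-\mu_\lambda=A$ if and only if $\rho(\lambda)\le1$.
\end{lemma}

In particular $\lambda_0$ is well defined, $\rho'(\lambda_0)>0$, and $\rho(A/c)<1$ in case (I).

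\begin{proof}
The operator $\varphi\mapsto J_\lambda*(\varphi/b)$ is compact on continuous periodic functions and analytic in $\lambda$, and one of its powers is strongly positive. By the Krein--Rutman theorem its spectral radius $\rho(\lambda)$ is a simple eigenvalue. The functional $\varphi\mapsto\int_\Q\varphi\phi_{-\lambda}/b$ is a positive eigenvector of the adjoint with eigenvalue $\rho(-\lambda)$, so $\rho$ is even. H\"older's inequality applied to $\phi_{\lambda}^r\phi_{\lambda'}^{1-r}$ gives log-convexity, and $\rho(\lambda)\ge\int J_\lambda/\max b\to\infty$.

If $\rho(\lambda)\le1$, then $\varphi=\phi_\lambda/(b+\eps)$ satisfies $J_\lambda*\varphi\le(b+\eps)\varphi$ for each $\eps>0$, so $-\mu_\lambda=A$. Conversely, let $r(\lambda,\eps)$ be the spectral radius of $\varphi\mapsto J_\lambda*(\varphi/(b+\eps))$. The definition of $\mu_\lambda$ gives
\begin{equation}\label{rle}
-\mu_\lambda<A+\eps\ \Longrightarrow\ r(\lambda,\eps)\le1 ,
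\end{equation}
and $r(\lambda,\eps)\to\rho(\lambda)$ as $\eps\to0$.
\end{proof}

On continuous periodic functions define
$$K_\eps\varphi=J_{(A-\eps)/c}*\Big(\frac{\one_{\{b>2\eps\}}}{b-\eps}\,\varphi\Big).$$

\begin{lemma}\label{lres}
For $0<\eps\le\eps_0$, the operator $K_\eps$ has an eigenfunction $\phi^\eps$ with $C^{-1}\le\phi^\eps\le C$ and eigenvalue at most $1-\eps^{m-1}/C$. Moreover
$$\eps^{m-1}(I-K_\eps)^{-1}=R_0+O(\eps^\delta)$$
in operator norm, where $R_0$ maps nonzero nonnegative functions to positive functions. In case \textup{(II)}, $c_0=c_e^*$.
\end{lemma}

\begin{proof}
We have $b^{-m-\delta}\in L^1(\Q)$ and
$$\frac{\one_{\{b>2\eps\}}}{b-\eps}=\frac1b+O\Big(\frac{\eps^\delta}{b^{1+\delta}}\Big)=\frac1b+\frac{\eps}{b^2}+O\Big(\frac{\eps^{1+\delta}}{b^{2+\delta}}\Big).$$
We use the perturbation theory of a simple eigenvalue \cite{Ka}. In case (I), $K_\eps=K_0+O(\eps^\delta)$ and $K_0$ has spectral radius less than $1$. We take $R_0=\sum_nK_0^n$.

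In case (II), $K_\eps=K_0+\eps K'+O(\eps^{1+\delta})$, where
$$K'\varphi=J_{\lambda_0}*(\varphi/b^2)-c^{-1}(\partial_\lambda J_\lambda)|_{\lambda_0}*(\varphi/b).$$
Pairing with the adjoint eigenvector found above, we see that the eigenvalue near $1$ is $1-D\eps+O(\eps^{1+\delta})$. Its projection is $\Pi+O(\eps)$, where $\Pi$ is the principal projection of $K_0$, and the rest of the resolvent stays bounded. We take $R_0=\Pi/D$.

The same computation gives $r(\lambda_0+\eps/c_0,\eps)=1+D\eps+o(\eps)$. By \eqref{rle}, $-\mu_\lambda\ge c_0\lambda$ for $\lambda$ slightly larger than $\lambda_0$. On $[0,\lambda_0]$ we have $-\mu_\lambda=A\ge c_0\lambda$, with equality at $\lambda_0$. Convexity gives $c_e^*=c_0$.
\end{proof}

\section{Estimates for the Laplace transform}\label{s4}

To treat fronts and the Cauchy problem together, we allow a source. Let $u:\R\times\R^N\to[0,M]$ be measurable and not almost everywhere zero, and put $h=J*u$. We call $u$ \emph{admissible} if there are nonnegative measures $S(d\tau,x)$ such that, for almost every $x$ and all $t$,
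\begin{equation}\label{duh}
u(t,x)=\int_{(-\infty,t]}\exp\Big(\int_\tau^t[a(x)-q(x,u(s,x))]\,ds\Big)\big[h(\tau,x)\,d\tau+S(d\tau,x)\big],
\end{equation}
and if $\hat S_\eps\le C_0\hat h_\eps<\infty$ for $0<\eps\le\eps_0$. We put
$$F(\eps)=\hat h_\eps(0),$$
and call $u$ \emph{normalized} if $F(\eps_0)=1$. This is achieved by a time shift. Constants are uniform over normalized solutions with given $M$ and $C_0$. For other solutions the estimates hold with constants that also depend on $F(\eps_0)$.

\begin{lemma}\label{lhar}
An admissible solution satisfies
\begin{gather}
\int_{B_R(x)}\hat u_\eps\le C_R\,\hat h_\eps(x),\qquad|\nabla\log\hat h_\eps|\le C,\qquad h\le C\hat h_\eps e^{(A-\eps)t},\label{har}\\
u(t,x)\le(\hat h_\eps+\hat S_\eps)(x)\,e^{(A-\eps)t}\quad\text{if }\eps\le b(x).\label{upt}
\end{gather}
\end{lemma}

\begin{proof}
From $u(t)\ge\int_{-\infty}^te^{-C(t-\tau)}h(\tau)\,d\tau$ we get $C\hat u_\eps\ge\hat h_\eps=J*\hat u_\eps$. By iteration $C^n\hat h_\eps\ge J^{*n}*\hat u_\eps$, and $J^{*n}>0$ on $\overline B_R$ for large $n$. This proves the first inequality. The second follows because $\nabla\hat h_\eps=\nabla J*\hat u_\eps$. The third holds because $e^{Ct}u$, and hence $e^{Ct}h$, is nondecreasing in $t$. Finally \eqref{upt} follows from \eqref{duh}, since $a(x)\le A-\eps$.
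\end{proof}

The next lemma describes the saturation near the maximum of $a$.

\begin{lemma}\label{lspike}
Let \eqref{duh} hold at a point $x$ with $0<b=b(x)<\eps\le\eps_0$, and write $a=a(x)$. Put
$$\eta=\eps-b,\qquad Z=\hat h_b(x)+\hat S_b(x),\qquad Y=Z^{1-\eta/a},$$
and define $t_*$ by $Ze^{at_*}=1$. Then $u\le Ze^{at}$, and at this point $x$
\begin{gather}
\eta\int_{-\infty}^{t_*}e^{-(A-\eps)t}(Ze^{at}-u)\,dt\le C\eta Y+\hat h_\eps+\hat S_\eps,\label{sp1}\\
|\eta\hat u_\eps-Y|\le C\eta Y+\hat h_\eps+\hat S_\eps .\label{sp2}
\end{gather}
Here $C$ depends only on $f$ and $M$, and we choose $\eps_0$ so that $C\eps_0\le1/2$.
\end{lemma}

\begin{proof}
The first claim is \eqref{upt}. It implies $\int_{-\infty}^tq\le CZe^{at}$. Hence, by \eqref{duh},
$$Ze^{at}-u\le CZ^2e^{2at}+e^{at}\int_{(t,\infty)}e^{-a\tau}[h\,d\tau+S(d\tau)].$$
Note that $A-\eps=a-\eta$ and $Y=Ze^{\eta t_*}=e^{-(A-\eps)t_*}$. Multiplying by $\eta e^{-(a-\eta)t}$ and integrating, with Fubini's theorem in the last term, gives \eqref{sp1}. For \eqref{sp2}, observe that $\eta\int_{-\infty}^{t_*}Ze^{\eta t}dt=Y$, and that the times $t>t_*$ contribute at most $C\eta Y$ because $u\le M$.
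\end{proof}

\begin{proposition}\label{papr}
A normalized admissible solution satisfies
\begin{equation}\label{apr}
C^{-1}\le F(\eps)\le C\eps^{-\alpha}|\log\eps|^{2\alpha},\qquad0<\eps\le\eps_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le v(t)\le M$, $0\le\eps'<\eps\le\eps_0$ and $r=(A-\eps)/(A-\eps')$. Then
\begin{equation}\label{el}
\hat v_\eps\le C(\hat v_{\eps'})^r,\qquad\text{and}\qquad \hat v_\eps\le\frac{CZ^r}{\eps-\eps'}\quad\text{if }v\le Ze^{(A-\eps')t}.
\end{equation}
To see this, split the integral at the time where $\hat v_{\eps'}e^{(A-\eps')t}$, respectively $Ze^{(A-\eps')t}$, equals $1$, and use $v\le M$ after that time.

The first inequality gives $F\ge C^{-1}$, and then $F(\eps)\le CF(\eps')$ for $\eps'\le\eps$. By \eqref{har}, the quantity $Y$ of Lemma~\ref{lspike} therefore satisfies $CY\ge F(\eps')^{1-\eps/A}$ on $\{b<\eps'\}$. On the other hand \eqref{sp2} and \eqref{har} give $\int_{\{b<\eps\}}Y\le CF(\eps)$. Thus
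$$(\eps')^\alpha F(\eps')^{1-\eps/A}\le CF(\eps).$$
Taking $\eps=\eps_0$ we find $F(\eps')\le C(\eps')^{-2\alpha}$. For small $\eps'$ take next $\eps=1/|\log\eps'|$. Then $F(\eps')^{\eps/A}\le C$ and $F(\eps)\le C|\log\eps'|^{2\alpha}$, which proves \eqref{apr}.
\end{proof}

\begin{lemma}\label{lcomp}
Let $u_n$ be normalized admissible solutions with the same $M$ and $C_0$. Suppose that on each compact set their sources vanish for large $n$. Then a subsequence converges, for almost every $x$ and locally uniformly in $t$, to a normalized admissible solution with $S=0$. The transforms $\hat h_\eps$ converge pointwise.
\end{lemma}

\begin{proof}
The functions $h_n$ are locally equi-Lipschitz, so a subsequence converges locally uniformly to some $h$. Fix $x$ with $b(x)>0$ at which \eqref{duh} holds for all $n$, and let $\eps<b(x)$. By \eqref{har}, \eqref{upt} and \eqref{apr}, every limit $V$ of $u_n(\cdot,x)$ satisfies
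\begin{equation}\label{ode}
V'=h(t,x)+g(x,V),\qquad0\le V\le M,\qquad V=O(e^{(A-\eps)t}).
\end{equation}
This problem has at most one solution, since for two solutions $e^{-at}|V_1-V_2|$ is nonincreasing and vanishes at $-\infty$. So $u_n(\cdot,x)$ converges. The limit $u$ satisfies \eqref{duh} with $S=0$, and $h=J*u$. The transforms converge by dominated convergence, using the last inequality in \eqref{har} with $\eps/2$.
\end{proof}

The last estimate of this section applies to subsolutions.

\begin{lemma}\label{lup}
Let $0\le v\le M$ satisfy, for almost every $x$,
\begin{equation}\label{sub}
v(t,x)\le\int_{(-\infty,t]}e^{a(x)(t-\tau)}\big[J*v(\tau,x)\,d\tau+S(d\tau,x)\big].
\end{equation}
For $1\le L\le\infty$ put $w_\eps(x)=\exp\big((A-\eps)(x\cdot e/c+|x|/L)\big)$ and
\begin{equation}\label{defH}
H(\eps)=\sup_{\R^N}\frac{J*\hat v_\eps+\hat S_\eps}{w_\eps},\qquad\sigma(\eps)=\sup_{\R^N}\frac{\hat S_\eps}{w_\eps}.
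\end{equation}
Suppose that $C^{-1}\le H<\infty$ on $(0,\eps_0]$. Then, for $C/L<\eps\le\eps_0$,
\begin{align}
\eps^mH(\eps)&\le C\sigma(\eps)+C\sup_x\int_{B_1(x)}\one_{\{b\le2\eps\}}\frac{\eps\hat v_\eps}{w_\eps}\label{up1}\\
&\le C\sigma(\eps)+C\int_{\{b<\eps\}}H(b(y))^{1-\eps/(2A)}\,dy .\label{up2}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi=J*\hat v_\eps+\hat S_\eps$. Where $b>2\eps$, \eqref{sub} gives $\hat v_\eps\le\chi/(b-\eps)$. Hence
$$\chi\le\mathcal K\chi+J*(\one_{\{b\le2\eps\}}\hat v_\eps)+\hat S_\eps,\qquad\mathcal K\chi:=J*\Big(\frac{\one_{\{b>2\eps\}}}{b-\eps}\chi\Big).$$
By Lemma~\ref{lres} and the support condition on $J$,
$$\mathcal K(w_\eps\phi^\eps)\le e^{A/L}(1-\eps^{m-1}/C)\,w_\eps\phi^\eps\le(1-\eps^{m-1}/(2C))\,w_\eps\phi^\eps$$
if $\eps L$ is large. Dividing by $w_\eps\phi^\eps$ and taking the supremum gives \eqref{up1}.

If $\eps'\le\min\{b(x),\eps/2\}$, then $v\le H(\eps')w_{\eps'}e^{(A-\eps')t}$ at $x$. By \eqref{el},
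\begin{equation}\label{up3}
\eps\hat v_\eps(x)\le CH(\eps')^{1-\eps/(2A)}w_\eps(x).
\end{equation}
Where $b(x)<\eps/2$ we take $\eps'=b(x)$. Where $\eps/2\le b(x)\le2\eps$ we take $\eps'=b(y)$ and average over $y\in\{b<\eps/2\}$. Since $|\{b\le2\eps\}|\le C|\{b<\eps/2\}|$, this gives \eqref{up2}.
\end{proof}

\section{Weights and a Liouville lemma}\label{s5}

On $\Omega=\{x\in\Q:0<b(x)<\eps_0\}$ we use the functions
$$l=\log(1/b),\qquad z=\log l\ge1,\qquad\xi=\Lambda(1/b)=2+\Lambda(z).$$
Let $\Sigma(r)=r$ on $[0,1]$ and $\Sigma(r)=r+\Sigma(\log r)$ for $r\ge1$. By induction $1\le\Sigma'\le2$. For $B>0$ put
$$\omega_B=B^{\xi}e^{-\beta\Sigma(z)},\qquad\|E\|_B=\int_\Omega|E|\,\omega_B\,dx .$$
Thus $\omega_B=B^\xi(l\cdot\log l\cdot\log\log l\cdots)^{-\beta}$, the product running over the factors that exceed $1$.

A function $E$ on $\Omega$ is \emph{tempered} if $\|E\|_B<\infty$ for some $B$, and \emph{negligible} if $\|E\|_B<\infty$ for all $B$. Since $\Lambda(z)=o(\log z)$, we have $\omega_B\le C_B$ and $\omega_B/z\le C_{B,B'}\omega_{B'}$. Therefore \emph{integrable functions are negligible, and $E/z$ is negligible whenever $E$ is tempered.}

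For $\vartheta>0$ define
$$\T_\vartheta E(x)=b(x)^{-m}\int_\Omega b(y)^{\vartheta b(x)}E(y)\,dy,\qquad P_\vartheta(x,y)=\frac{b(x)^{-m}e^{-\vartheta b(x)l(y)}}{\mathcal N(\vartheta l(y))},$$
where $\mathcal N(\ell)=\int_\Omega b^{-m}e^{-b\ell}dx$. Then $P_\vartheta(\cdot,y)$ is a probability density. An integration by parts using \eqref{hb} gives
\begin{equation}\label{N}
\mathcal N(\ell)=\kappa\alpha\Gamma(\beta)\,\ell^{-\beta}(1+O(\ell^{-\delta}))\quad\text{as }\ell\to\infty .
\end{equation}

\begin{lemma}\label{lker}
Let $d=d(x,y)=|z(x)-\log z(y)|$. For fixed $B,\vartheta,R>0$,
\begin{gather}
|\xi(x)-\xi(y)+1|\le d,\qquad\omega_B(x)=B^{-1}l(y)^\beta\omega_B(y)\,e^{O(d)},\label{k1}\\
\int_\Omega P_\vartheta(x,y)\,d\,e^{Rd}\,dx\le\frac{C}{z(y)},\label{k2}\\
\int_\Omega\omega_B(x)b(x)^{-m}b(y)^{\vartheta b(x)}dx=\Big(\frac{\kappa\alpha\Gamma(\beta)}{\vartheta^\beta B}+O\Big(\frac1{z(y)}\Big)\Big)\omega_B(y).\label{k3}
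\end{gather}
In particular $\T_\vartheta$ is bounded for each norm $\|\cdot\|_B$.
\end{lemma}

\begin{proof}
We have $\xi(y)-1=2+\Lambda(\log z(y))$ and $\Sigma(z(y))=z(y)+\Sigma(\log z(y))$. The Lipschitz bounds on $\Lambda$ and $\Sigma$ then give \eqref{k1}.

Let $X=|l(x)-z(y)|=|\log(b(x)l(y))|$. By \eqref{hb}, $\int P_\vartheta(x,y)(b(x)l(y))^{\pm\beta/2}dx\le C$. So all the moments of $X$ under $P_\vartheta(\cdot,y)$ are bounded uniformly in $y$. Since $d=|\log l(x)-\log z(y)|$ and $l(x),z(y)\ge1$,
$$e^d\le1+X,\qquad d\le\frac{X}{\min\{l(x),z(y)\}}\le\frac{X(1+X)}{z(y)}.$$
This proves \eqref{k2}. Finally \eqref{k3} follows from \eqref{N}--\eqref{k2}.
\end{proof}

\begin{lemma}\label{liou}
Let $H$ be measurable on $(0,\eps_0]$, with $C^{-1}\le H(\eps)\le C\eps^{-\alpha}|\log\eps|^{2\alpha}$ and
$$\eps^mH(\eps)\le CI(\eps),\qquad I(\eps):=\int_{\{b<\eps\}}H(b)^{1-\eps/(2A)}.$$
Then $H\circ b$ is not negligible.
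\end{lemma}

\begin{proof}
The function $I$ is positive and locally bounded. For $\eps\le\eps'\le\eps_1$,
$$I(\eps')\le CI(\eps)+C\int_{\{\eps\le b<\eps'\}}b^{-m}I(b)\le CI(\eps)+C\eps_1^\beta\sup_{[\eps,\eps_1]}I .$$
Fixing $\eps_1$ small, we deduce $I(\eps_1)\le CI(\eps)$. So $I$ is bounded below on $(0,\eps_1]$, and there $\tilde H(\eps)=H(\eps)+1/\eps$ satisfies
$$\eps^m\tilde H(\eps)\le CI(\eps)\le C\int_{\{b<\eps\}}\tilde H(b)\,b^{\eps/(2A)} .$$
Put $\eps=b(x)$, multiply by $b(x)^{-m}\omega_B(x)$ and integrate over $\{b<\eps_2\}$. By \eqref{k3},
$$\int_{\{b<\eps_2\}}\tilde H(b)\,\omega_B\le\Big(\frac{C}{B}+\frac{C_B}{\log|\log\eps_2|}\Big)\int_{\{b<\eps_2\}}\tilde H(b)\,\omega_B,$$
with $C$ independent of $B$. For $B$ large and then $\eps_2$ small the factor is less than $1$, so the integral is infinite. Since $1/b$ is integrable, $\|H\circ b\|_B=\infty$.
\end{proof}

\section{The measure of a front}\label{s6}

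Put $U(t,x)=\psi(ct,x)$, so that $u(t,x)=U(t+x\cdot e/c,x)$. Equation \eqref{eq} becomes
\begin{equation}\label{prof}
U_t=\M U+g(x,U),\qquad\M U(t,x)=\int_{\R^N}J(x-y)\,U\Big(t+\frac{(y-x)\cdot e}{c},y\Big)dy .
\end{equation}
A \emph{profile} is a measurable function $0\le U\le M$, periodic in $x$ and not almost everywhere zero, which for almost every $x$ solves \eqref{prof} and tends to $0$ as $t\to-\infty$. Nothing is assumed at $+\infty$.

\begin{lemma}
If $U$ is a profile, then $u$ is admissible with $S=0$.
\end{lemma}

\begin{proof}
Given $\eps$, choose $x$ with $b(x)<\eps$ at which the equation and the limit hold. Then $u_t\ge h+(A-\eps)u$ near $t=-\infty$, and integration gives $\hat h_\eps(x)<\infty$. The proof of the first inequality in \eqref{har} applies to every bounded nonnegative entire solution, so $\hat u_\eps\in L^1_{loc}$ and $\hat h_\eps$ is finite everywhere. Hence for almost every $x$ there is $\eps<b(x)$ with $\hat u_\eps(x)<\infty$. It follows that $\liminf_{t\to-\infty}e^{-a(x)t}u(t,x)=0$, and variation of constants gives \eqref{duh}.
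\end{proof}

For a profile we define
$$G(x)=F(b(x)),\qquad x\in\Omega .$$
Let $j(x)=\sum_{k\in\Z^N}J_{A/c}(x-k)$ and $\gamma=(R_0j)(0)>0$.

\begin{proposition}\label{pstar}
For a normalized profile and $0<\eps\le\eps_0$,
\begin{equation}\label{star}
\eps^mF(\eps)=(\gamma+O(\eps^\delta))\int_\Omega G^{1-\eps/A}+O(|\log\eps|^{2\alpha+1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=(A-\eps)/c$ and $\chi_\eps=J_\lambda*\hat U_\eps=e^{-\lambda x\cdot e}\hat h_\eps$. This function is periodic and $\chi_\eps(0)=F(\eps)$. Lemmas~\ref{lhar} and \ref{lspike} apply to $U$ with $\chi_\eps$ in place of $\hat h_\eps$. In particular
\begin{equation}\label{ZG}
Z(x):=\chi_{b(x)}(x)=(1+O(b(x)^\delta))\,G(x),\qquad x\in\Omega,
\end{equation}
by \eqref{har} and \eqref{hb}. We divide $\Q$ into three regions.

Where $b>2\eps$, the transform of \eqref{prof} reads $(b-\eps)\hat U_\eps=\chi_\eps-\widehat{(qU)}_\eps$. Let $b'=\min\{b,\eps_0\}$. Then $U\le\min\{M,CF(b')e^{(A-b')t}\}$ and $qU\le CU^2$, so
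$$\widehat{(qU)}_\eps\le CF(b')^{(A-\eps)/(A-b')}\le CF(b'),$$
because $F(b')^{b'}\le C$ by \eqref{apr}. Hence $\int_{\{b>2\eps\}}\widehat{(qU)}_\eps/(b-\eps)\le C\eps^{-1}|\log\eps|^{2\alpha}$.

Where $\eps^2\le b\le2\eps$, \eqref{upt} and \eqref{el} give $\eps\hat U_\eps\le CF(\min\{b,\eps/2\})$. The integral of $\eps\hat U_\eps$ over this region is therefore $O(|\log\eps|^{2\alpha+1})$.

Where $b<\eps^2$, we have $(\eps-b)/a=\eps/A+O(b)$ and $|\log Z|\le C|\log b|$. By \eqref{sp2} and \eqref{ZG},
$$\eps\hat U_\eps=(1+O(\eps^\delta))\,G^{1-\eps/A}+O(F(\eps)).$$
The last term has bounded integral over this region, since $\eps^{2\alpha}F(\eps)\le C$. For $y$ in this region we also have $\sum_kJ_\lambda(x-y-k)=j(x)+O(\eps^\delta)$.

Inserting these estimates in $\chi_\eps=J_\lambda*\hat U_\eps$ we get, uniformly in $x$,
$$\eps(I-K_\eps)\chi_\eps=(j+O(\eps^\delta))\int_{\{b<\eps^2\}}G^{1-\eps/A}+O(|\log\eps|^{2\alpha+1}).$$
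By \eqref{apr}, extending the integral to $\Omega$ changes it by $O(|\log\eps|^{2\alpha+1})$. We apply Lemma~\ref{lres} and evaluate at $x=0$.
\end{proof}

We now fix the weight which makes the transport conservative:
$$B_0=\gamma\kappa\alpha\Gamma(\beta)(A/\alpha)^\beta,\qquad\omega=\omega_{B_0},\qquad P=P_{\alpha/A},$$
$$\PP E(x)=\frac1{\omega(x)}\int_\Omega P(x,y)\,\omega(y)E(y)\,dy .$$

\begin{proposition}\label{plin}
The function $G$ is tempered and $G-\PP G$ is negligible. The corresponding norms are bounded uniformly over normalized profiles.
\end{proposition}

\begin{proof}
Let $G^\flat(x)=b(x)^{-m}\int_\Omega G^{1-b(x)/A}$ and $E_0=b^{-m}l^{2\alpha+1}\in L^1(\Omega)$. By \eqref{star},
\begin{equation}\label{flat}
G=(\gamma+O(b^\delta))G^\flat+O(E_0).
\end{equation}
Where $b$ is bounded below, $G^\flat$ is bounded by \eqref{apr}. Hence $G^\flat\le C(G+E_0)$ in $\Omega$. Since $G\le Cb^{-2\alpha}$, it follows that
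$$\T_{2\alpha/A}G\le CG^\flat\le C(G+E_0).$$
Multiply by $\omega_1$ and integrate over $\{\xi\le n\}$. If $\xi(y)\le n+\frac12$ and $d(x,y)\le\frac12$, then $\xi(x)\le n$. If $z(y)$ is large, such points $x$ carry at least half of the integral \eqref{k3}, by \eqref{k1} and \eqref{k2}. We obtain, for all real $n$,
$$\int_{\{\xi\le n+1/2\}}G\omega_1\le C+C\int_{\{\xi\le n\}}G\omega_1 .$$
So these integrals grow at most exponentially in $n$, and $G$ is tempered. Then $G^\flat$ is tempered too, and $G-\gamma G^\flat$ is negligible by \eqref{flat}.

Next we linearize $G^\flat$. Let $\Omega'=\{|\log G-\alpha l|\le\min\{C_1z,\alpha l/2\}\}$. If $C_1$ is large, \eqref{apr} shows that $G\le Cb^{-\alpha}l^{-2}$ outside $\Omega'$, and this bound is integrable. For $y\in\Omega'$ the mean value theorem gives
$$\big|G(y)^{-\eps/A}-b(y)^{\alpha\eps/A}\big|\le C\eps z(y)e^{-\alpha\eps l(y)/(2A)}\le\frac{C}{z(y)}\,b(y)^{\alpha\eps/(4A)}.$$
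Therefore $|G^\flat-\T_{\alpha/A}G|\le Cb^{-m}+C\T_{\alpha/(4A)}(G/z)$, which is negligible.

Finally, the ratio of the kernel of $\gamma\T_{\alpha/A}$ to that of $\PP$ is
$$\gamma\,\mathcal N(\alpha l(y)/A)\,\omega(x)/\omega(y)=(1+O(l(y)^{-\delta}))\,e^{O(d)},$$
by \eqref{N}, \eqref{k1} and the choice of $B_0$. Hence \eqref{k1} and \eqref{k2} give $\|\gamma\T_{\alpha/A}G-\PP G\|_B\le C_B\|G/z\|_B$ for all $B$.
\end{proof}

For $n\ge R+3$, let $\F_n(R)$ be the set of functions $\varphi:\R\to[-R,R]$, supported in $[n-R,n+R]$, such that $r\mapsto\varphi(2+\Lambda(r))$ is $R$-Lipschitz on $[0,\infty)$. We identify measures on $\R/\Z$ with $1$-periodic measures on $\R$.

\begin{proposition}\label{pnu}
For each profile there is a nonnegative $1$-periodic Radon measure $\nu_U$ such that, for all compactly supported Lipschitz functions $\varphi$,
\begin{equation}\label{defnu}
\int_\R\varphi\,d\nu_U=\lim_{n\to\infty,\ n\in\Z}\ \int_\Omega\varphi(\xi-n)\,\omega\,G\,dx .
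\end{equation}
For all $B\ge2$ and $\varphi\in\F_n(R)$,
\begin{equation}\label{rate}
\Big|\int_\Omega\varphi(\xi)\,\omega\,G\,dx-\int_\R\varphi\,d\nu_U\Big|\le C_{B,R}\,B^{-n},
\end{equation}
uniformly over normalized profiles.
\end{proposition}

\begin{proof}
Let $\varphi\in\F_n(R)$ and $E=G-\PP G$. Then
\begin{multline*}
\int_\Omega[\varphi(\xi)-\varphi(\xi-1)]\,\omega G=\int_\Omega\varphi(\xi)\,\omega E\\
+\iint P(x,y)\,[\varphi(\xi(x))-\varphi(\xi(y)-1)]\,\omega(y)G(y)\,dx\,dy .
\end{multline*}
The first term on the right is at most $CB^{-n}\|E\|_{BB_0}$ in absolute value. In the second, the bracket is at most $Rd$ in absolute value, and it vanishes unless $\xi(y)+d\ge n-R$. So it is bounded by $CdB^{\xi(y)+d-n}$. By \eqref{k2}, the second term is $O(B^{-n}\|G/z\|_{BB_0})$.

Moreover $\varphi(\cdot-1)\in\F_{n+1}(R)$, because $\varphi(1+\Lambda(r))=\varphi(2+\Lambda(\log^+r))$. Summing a geometric series, we see that $\int\varphi(\xi-i)\omega G$ converges as $i\to\infty$, and that the limit differs from the term $i=0$ by $O(B^{-n})$.

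Every compactly supported Lipschitz function has an integer translate in some $\F_n(R)$. So the limit \eqref{defnu} exists. It is a positive linear functional invariant under integer translations, and \eqref{rate} holds.
\end{proof}

Three properties follow. First, $\nu_U$ is obtained from $U$ by a positive linear operation. Second, shifting time by $\tau$ multiplies $G$ by $e^{(A-b)\tau}$, so
\begin{equation}\label{shift}
\nu_{U(\cdot+\tau,\cdot)}=e^{A\tau}\nu_U .
\end{equation}
Third, if normalized profiles converge as in Lemma~\ref{lcomp}, their measures converge weakly. This is a consequence of \eqref{rate} and of dominated convergence for fixed $n$.

\section{Comparison and regularity of fronts}\label{s7}

\begin{proposition}\label{pcomp}
If two profiles satisfy $\nu_{U_1}\le\nu_{U_2}$, then $U_1\le U_2$ almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1: $(G_1-G_2)_+$ is negligible.} For large $n$ let $\zeta$ be the indicator function of $\{G_1>G_2,\ n\le\xi<n+1\}$, and put $\zeta^*(y)=\int P(x,y)\zeta(x)\,dx$. By Proposition~\ref{plin}, for every $B\ge2$,
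$$\int_\Omega\zeta\,\omega\,(G_1-G_2)=\int_\Omega\zeta^*\omega\,(G_1-G_2)+O(B^{-n}).$$
The kernel $P$ depends on $y$ only through $\ell=(\alpha/A)e^{z(y)}$, and its formula makes sense for all $z\ge0$. Its derivative in $z$ is $P\cdot(\int P\,b\ell\,dx-b\ell)$, which is bounded in $L^1(dx)$. So $\zeta^*$ is a Lipschitz function of $z$ with values in $[0,1]$, with a constant independent of $n$.

Let $0\le\chi\le1$ be Lipschitz, equal to $1$ on $[0,3]$ and supported in $[-1,4]$. Then $\chi(\xi-n)\zeta^*=\varphi(\xi)$ with $0\le\varphi\in\F_n(R)$ and $R$ independent of $n$. By \eqref{rate} and the hypothesis, $\int\varphi(\xi)\omega(G_1-G_2)\le CB^{-n}$.

If $\zeta(x)\ne0$ and $\chi(\xi(y)-n)\ne1$, then $d(x,y)\ge1$. Hence
$$(1-\chi(\xi(y)-n))\,\zeta^*(y)\le\int P(x,y)\,d\,B^{\xi(x)-n}dx\le\frac{CB^{\xi(y)-n}}{z(y)}.$$
This part contributes $O(B^{-n})$, since $G_i/z$ is negligible. Thus
$$\int_{\{n\le\xi<n+1\}}\omega\,(G_1-G_2)_+\le C_BB^{-n}\quad\text{for all }B\ge2,$$
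which is the claim.

\emph{Step 2.} Suppose that $W=(U_1-U_2)_+$ is not almost everywhere zero. Since $q(x,u)u$ increases with $u$, the function $v=(u_1-u_2)_+$ satisfies $v_t\le J*v+av$. Also $v\le u_1=o(e^{at})$ as $t\to-\infty$. So \eqref{sub} holds with $S=0$. Let $H$ be given by \eqref{defH} with $L=\infty$. Then $H\le CF_1$, and $H$ is bounded below by \eqref{el}. By Lemmas~\ref{lup} and \ref{liou}, $H\circ b$ is not negligible. We show that it is, which gives a contradiction.

By \eqref{up1}, and \eqref{up3} on $\{\eps^2\le b\le2\eps\}$,
$$\eps^mH(\eps)\le C\int_{\{b<\eps^2\}}\eps\hat W_\eps+C|\log\eps|^{2\alpha+1}.$$
At a point with $b<\eps^2$ we use the notation of Lemma~\ref{lspike} for each $U_i$, with $Z_i$ as in \eqref{ZG}. Let $t_*$ be the smaller of the two saturation times. For $t>t_*$ we use $W\le M$. For $t<t_*$ we use
$$W\le(Z_1-Z_2)_+e^{at}+(Z_2e^{at}-U_2)$$
and \eqref{sp1}. This yields
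$$\eta\hat W_\eps\le(Z_1-Z_2)_+^{1-\eta/a}+C\eps\big(Z_1^{1-\eta/a}+Z_2^{1-\eta/a}\big)+CF_2(\eps).$$
For $X\ge0$ we have $X^{1-\eta/a}\le Xb^{\eps/(2A)}+1/b$, as is seen by comparing $X$ with $1/b$. Integrating and using \eqref{ZG}, we conclude that
\begin{multline*}
H\circ b\le C\,\T_{1/(2A)}\big[(G_1-G_2)_++b^\delta(G_1+G_2)\big]\\
+Cb\,\T_{1/(2A)}(G_1+G_2)+Cb^{-m}l^{2\alpha+1}.
\end{multline*}
Each term is negligible, by Step 1, Proposition~\ref{plin} and Lemma~\ref{lker}.
\end{proof}

\begin{corollary}\label{reg}
Every profile $U$ has $\nu_U\ne0$, and $\psi(s,x)=U(s/c,x)$ is a front with the properties stated in Theorem~\ref{T2}.
\end{corollary}

\begin{proof}
By \eqref{shift} and Proposition~\ref{pcomp}, $U$ is nondecreasing in $t$. If $\nu_U=0$, the same argument shows that $U$ is independent of $t$, hence zero. So $\nu_U\ne0$.

The function $\M U$ is continuous, since $J*u$ is Lipschitz. Let $x_n\to x$ along points at which \eqref{duh} and the monotonicity hold. The functions $U(\cdot,x_n)$ are equi-Lipschitz, and their limits solve $V'=\M U(t,x)+g(x,V)$. To obtain a continuous representative it is enough to show that $V$ is determined by $x$. If $x\notin\Z^N$, this follows from \eqref{upt} and the uniqueness for \eqref{ode}, and then $V(-\infty)=0$.

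Let $x=0$. If $V(t_0)<u_*$, then $V'\ge(A-q(0,V(t_0)))V$ for $t\le t_0$, with a positive coefficient. So $V$ decays exponentially at $-\infty$ and $\int_{-\infty}^{t_0}q(0,V)<\infty$. Variation of constants then gives $\int_\R e^{-At}\M U(t,0)\,dt<\infty$. Thus $F$ is bounded and $\nu_U=0$, which is false. Hence $V\ge u_*$. Since $V(-\infty)$ is a zero of $g(0,\cdot)$, it equals $u_*$. If two such limits satisfied $V_1>V_2$, then
$$(\log(V_1/V_2))'\le q(0,V_2)-q(0,V_1)<0,$$
which is impossible because $V_1/V_2\to1$ at $-\infty$. So $V$ is unique.

The limit $\bar p=U(+\infty,\cdot)$ solves $J*\bar p+g(x,\bar p)=0$ at every point. From $C\bar p\ge J*\bar p$ we get $\inf\bar p>0$. As $\bar p(x)$ is the only zero of the strictly decreasing function $v\mapsto J*\bar p(x)/v+a(x)-q(x,v)$, it is continuous. Two positive continuous periodic stationary solutions coincide: at a point where $p_1/p_2$ attains a maximum $r>1$, we would have
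$$0=J*p_1+g(x,p_1)<r\,(J*p_2+g(x,p_2))=0.$$
So $\bar p=p$, and the convergence is uniform by Dini's theorem.
\end{proof}

\section{Construction of solutions with a prescribed phase}\label{s8}

Let $u$ be a normalized admissible solution with $S=0$, and let $H$ be given by \eqref{defH} with $v=u$ and $L=\infty$. We say that $u$ \emph{has phase} $\theta\in\R/\Z$ if $H(\eps)\le C\eps^{-\alpha}|\log\eps|^{2\alpha}$ and if, for each $\eta>0$,
\begin{equation}\label{gap}
H(\eps)\le\eps^{-\alpha+\beta/2}
\end{equation}
for all sufficiently small $\eps$ with $\operatorname{dist}(\Lambda(1/\eps),\theta+\Z)\ge\eta$.

\begin{lemma}\label{lphase}
Solutions with different phases are not space-time translates of each other. If a profile has phase $\theta$, its measure is a positive multiple of $\delta_\theta$.
\end{lemma}

\begin{proof}
A translation changes $H$ by a bounded factor. If two translates had different phases, then $H\le C\eps^{-\alpha+\beta/2}$ for all $\eps$, so $H\circ b$ would be integrable. This contradicts Lemmas~\ref{lup} and \ref{liou}.

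For a profile of phase $\theta$, the function $\omega G\le CH\circ b$ is integrable on $\{\operatorname{dist}(\xi,\theta+\Z)\ge\eta\}$. By \eqref{defnu}, $\nu_U$ is supported in $\theta+\Z$. It is nonzero by Corollary~\ref{reg}.
\end{proof}

\begin{proposition}\label{pgap}
Let $T\to\infty$ along a sequence with $\Lambda(T)\to\theta$ modulo $1$. For each $T$ let $u=u_T$ be admissible and satisfy, with all constants independent of $T$,
\begin{equation}\label{hg}
\begin{gathered}
h\le Ce^{A(t+x\cdot e/c)},\qquad\hat h_{1/T}(0)\ge T^{-C},\\
S=0\ \text{ on }\{t>-T/2,\ |x|<cT/4\}.
\end{gathered}
\end{equation}
Then there are $k_T\in\Z^N$ with $|k_T|=o(T)$ and $\Delta_T=O(\log T)$ such that a subsequence of
$$\tilde u_T(t,x)=u_T(t+\Delta_T-k_T\cdot e/c,\ x+k_T)$$
converges, as in Lemma~\ref{lcomp}, to a solution with phase $\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the shift.} By \eqref{hg} and \eqref{el},
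\begin{equation}\label{lin}
\hat h_\eps(x)+\hat S_\eps(x)\le C\eps^{-1}e^{(A-\eps)x\cdot e/c}.
\end{equation}
For $k\in\Z^N$ let $\Delta(k)$ be the number for which $u(t+\Delta(k)-k\cdot e/c,x+k)$ is normalized. Then \eqref{lin} with $\eps=\eps_0$ gives $\Delta\ge-C$. By Proposition~\ref{papr},
\begin{equation}\label{loc}
\hat h_\eps(k)\le C\eps^{-\alpha}|\log\eps|^{2\alpha}e^{(A-\eps)(k\cdot e/c-\Delta(k))}.
\end{equation}
Taking $k=0$ and $\eps=1/T$ gives $\Delta(0)\le C\log T$.

Let $L=T^{1/2}$, let $k_T$ minimize $\Delta(k)+|k|/L$, and put $\Delta_T=\Delta(k_T)$. Then
$$|k_T|\le CL\log T,\qquad|\Delta_T|\le C\log T,\qquad\Delta(k_T+k)\ge\Delta_T-|k|/L .$$
Let $H$ and $\sigma$ be given by \eqref{defH} for $\tilde u_T$ and this $L$. From \eqref{apr}, \eqref{loc}, \eqref{har} and \eqref{lin},
\begin{equation}\label{HT}
C^{-1}\le H(\eps)\le C\min\{\eps^{-\alpha}|\log\eps|^{2\alpha},\ T^C\eps^{-1}\}.
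\end{equation}

We claim that $\sigma(\eps)\le1$ for $\eps\ge T^{-1/3}$ and $T$ large. For $|x|<cT/4$, the source of $u$ satisfies
$$\hat S_\eps(x)\le e^{-\eps T/4}\hat S_{\eps/2}(x)\le C\eps^{-1}e^{-\eps T/8}e^{(A-\eps)x\cdot e/c}.$$
After the shift these points contribute at most $T^Ce^{-\eps T/8}$ to $\sigma$. The other points are at distance at least $cT/8$ from $k_T$. By \eqref{lin} they contribute at most $T^Ce^{-T/(CL)}$. This proves the claim, and Lemma~\ref{lup} gives
\begin{equation}\label{HT2}
\eps^mH(\eps)\le C+C\int_\Omega H(b)^{1-\eps/(2A)},\qquad T^{-1/3}\le\eps\le\eps_0 .
\end{equation}

\emph{Step 2: propagation of gaps.} Call $[R,R']\subset[1/\eps_0,T^{1/3}]$ a \emph{gap} if \eqref{gap} holds whenever $1/\eps\in[R,R']$. Let $r=(4\alpha+4)/\beta$. Since $\alpha>1$, \eqref{HT} gives $\int_\Omega H(b)\le C(\log T)^{2\alpha+1}$. By \eqref{HT2}, the interval $[(\log T)^r,T^{1/3}]$ is a gap for large $T$.

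Now let $[R,R']$ be a gap and $\eps\ge(\log R')^{-1/2}$. We split the integral in \eqref{HT2} into three parts. The set $\{1/b<R\}$ contributes at most $C(\log R)^{2\alpha+1}$, by \eqref{HT}. The gap contributes at most $C\int b^{-\alpha+\beta/2}\le C$. On $\{1/b>R'\}$ we have $\eps l\ge\sqrt l$, so this set contributes at most
$$C\int_\Omega b^{-\alpha}l^{2\alpha}e^{-\alpha\sqrt l/(2A)}\le C .$$
Hence, if $R$ exceeds a constant independent of $T$, the interval $[(\log R)^r,(\log R')^{1/2}]$ is again a gap, possibly empty.

For fixed $s>0$ and large $v$,
$$|\Lambda(v^s)-\Lambda(v)|=|\Lambda(\log\log v+\log s)-\Lambda(\log\log v)|\le\frac{C}{\log\log v}\le C2^{-\Lambda(v)}.$$
So in the coordinate $\Lambda(1/\eps)$, a gap $[\xi,\xi']$ with $\xi$ large produces the gap $[\xi-1+C2^{-\xi},\,\xi'-1-C2^{-\xi}]$. By induction there are constants $C'$ and $\tau_0$, independent of $T$, such that \eqref{gap} holds whenever
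$$\Lambda(1/\eps)\in[\tau-1+C'2^{-\tau},\ \tau-C'2^{-\tau}],\qquad\tau\in\Lambda(T)+\Z,\quad\tau_0\le\tau\le\Lambda(T).$$

\emph{Step 3.} Lemma~\ref{lcomp} applies to $\tilde u_T$. Since $L\to\infty$ and the transforms converge pointwise, the function $H$ of the limit is at most the upper limit of those of $\tilde u_T$. By \eqref{HT} and Step 2, the limit has phase $\theta$.
\end{proof}

\section{Proof of the main theorems}\label{s9}

Normalize $\phi=\phi_{A/c}$ by $\min\phi=1$. Since $\rho(A/c)\le1$, the function $\bar U=e^{At}\phi/b$ satisfies
\begin{equation}\label{super}
\M\bar U\le e^{At}\phi=\bar U_t-a\bar U .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
By Corollary~\ref{reg}, fronts and profiles are the same objects, and Theorem~\ref{T2} holds. Put $\nu_\psi=\nu_U$. The order property, and hence injectivity, follow from Proposition~\ref{pcomp}. The translation rule is \eqref{shift}. It remains to prove that every nonzero measure occurs.

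\emph{Dirac masses.} Choose $C_1>0$ such that $\tilde g(x,u)=g(x,u)+C_1u$ is increasing on $[0,M]$. For a function $s(t)\ge0$ define the order preserving map
$$\Phi_s[U](t,x)=\int_{-\infty}^te^{-C_1(t-\tau)}\big(\max\{\M U(\tau,x),s(\tau)\}+\tilde g(x,U(\tau,x))\big)\,d\tau .$$
Take $s=e^{-AT}\one_{[-T,1-T]}$ with $T$ large. By \eqref{super} and $f(\cdot,M)\le0$, we have $\Phi_s[\min\{M,\bar U\}]\le\min\{M,\bar U\}$. Iterating from $0$ we obtain a fixed point $U_T\le\min\{M,\bar U\}$, periodic in $x$.

This function solves \eqref{prof} with the additional source $(s-\M U_T)_+$. It is $o(e^{a(x)t})$ at $-\infty$ for $x\notin\Z^N$, so \eqref{duh} holds. The transform of the source is at most $e^{-\eps T}$, while that of $U_T$ is at least $e^{-\eps T}/C$. Therefore $u_T(t,x)=U_T(t+x\cdot e/c,x)$ is admissible and satisfies \eqref{hg}.

Apply Proposition~\ref{pgap} along a sequence with $\Lambda(T)\in\theta+\Z$. Here $\tilde u_T(t,x)=U_T(t+\Delta_T+x\cdot e/c,x)$, so the limit comes from a profile. By Lemma~\ref{lphase} and \eqref{shift}, all positive multiples of $\delta_\theta$ occur.

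\emph{Finite sums.} Let $U_1,U_2$ be profiles with mutually singular measures $\nu_1,\nu_2$. They are fixed points of $\Phi_0$. Since $\tilde g(x,u)/u$ decreases in $u$, the map $\Phi_0$ sends $\min\{M,U_1+U_2\}$ below itself. Iterating from $\max\{U_1,U_2\}$ we obtain a profile $U$ with
$$\max\{U_1,U_2\}\le U\le U_1+U_2 .$$
Then $\nu_U\ge\nu_1$, $\nu_U\ge\nu_2$ and $\nu_U\le\nu_1+\nu_2$, so $\nu_U=\nu_1+\nu_2$. Hence all finite positive combinations of Dirac masses occur.

\emph{General measures.} Let $\nu$ be a probability measure on $\R/\Z$, and let $\nu_n\to\nu$ be finitely supported probability measures. There are normalized profiles $U_n$ with $\nu_{U_n}=r_n\nu_n$, $r_n>0$. By Lemma~\ref{lcomp} a subsequence converges to a normalized profile $U$, and then $r_n\nu_n\to\nu_U\ne0$. So $\nu_U$ is a positive multiple of $\nu$. The other multiples are obtained by translation.
\end{proof}

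\begin{proof}[Proof of Theorem~\ref{T3}]
Extend $u$ by zero for $t<0$. Then \eqref{duh} holds with $S=u_0(x)\delta_0(dt)$. Since $u\ge e^{-Ct}u_0$ for $t\ge0$, \eqref{data} gives $\hat S_\eps=u_0\le CJ*u_0\le C\hat h_\eps$. So $u$ is admissible. By \eqref{data}, \eqref{super} and comparison with the linear equation,
\begin{equation}\label{cub}
u\le Cb^{-1}e^{A(t+x\cdot e/c)},\qquad h\le Ce^{A(t+x\cdot e/c)}.
\end{equation}

Choose integers $n\to\infty$ with $\Lambda(n)\to\theta$ modulo $1$. Let $k$ and $T=-k\cdot e/c$ be given by Lemma~\ref{lapp}, and put $u_T(t,x)=u(t+T,x+k)$. Then $\Lambda(T)\to\theta$ modulo $1$. The source of $u_T$ is carried by $t=-T$, and the bound \eqref{cub} on $h$ is unchanged by the shift. The transform of $J*u_T(\cdot,0)$ at $\eps=1/T$ is at least $e^{AT-1}\hat h_0(k)\ge T^{-C}$. So \eqref{hg} holds.

Proposition~\ref{pgap} gives a limit $u_\theta$ of phase $\theta$, along
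$$t_n=T+\Delta_T-k_T\cdot e/c,\qquad k_n=k+k_T .$$
We have $t_n/T\to1$ and $k_n\cdot e+ct_n=c\Delta_T=O(\log t_n)$. The limit is not stationary, because it is nonzero and tends to $0$ almost everywhere as $t\to-\infty$. By Lemma~\ref{lphase}, limits with different $\theta$ are not translates of each other.

Suppose that \eqref{conv} holds. Then $u_\theta(0,x)=\psi(x\cdot e+s_\theta,x)$ almost everywhere, for some $s_\theta\in[-\infty,\infty]$. Equation \eqref{eq} is an ordinary differential equation in $L^\infty(\R^N)$ with a locally Lipschitz right side, so its solutions are unique forward and backward in time. Since $u_\theta$ is not stationary, $s_\theta$ is finite and $u_\theta$ is a time translate of the front. Then all the $u_\theta$ are translates of one another, a contradiction.
\end{proof}

\appendix
\section{A lower bound for the Cauchy problem}

\begin{lemma}\label{lapp}
Let $u$ be as in Theorem~\ref{T3}. For every large integer $n$ there is $k\in\Z^N$ such that $T=-k\cdot e/c$ lies in $[n/C,Cn]$ and
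$$\hat h_0(k)=\int_0^\infty e^{-At}h(t,k)\,dt\ge n^{-C}e^{-AT}.$$
\end{lemma}

\begin{proof}
In case (I) this follows from $h\ge e^{-Ct}J*u_0$ and \eqref{data}.

In case (II), write $\lambda=\lambda_0$ and $\phi_\pm=\phi_{\pm\lambda}$, normalized by $\int_\Q\phi_+\phi_-/b=1$. Define a Markov chain $(\tau_i,X_i)$ in $(0,\infty)\times\R^N$ as follows. Given $X_i=y$, the increment $\tau_{i+1}-\tau_i$ is exponential with rate $b(y)$. Independently of it, $X_{i+1}$ has density
$$x\mapsto J_\lambda(x-y)\,\frac{\phi_-(x)}{b(x)\phi_-(y)}.$$
This is a probability density because $\rho(-\lambda)=1$.

Modulo $\Z^N$ the chain $X_i$ satisfies Doeblin's condition, and by \eqref{rho} its invariant density is $\phi_+\phi_-/b$. Under this law the mean time increment is $\int_\Q\phi_+\phi_-/b^2<\infty$. The mean of $(X_1-X_0)\cdot e$ is
$$-\int_\Q\frac{\phi_-}{b}\;\partial_\lambda J_\lambda*\frac{\phi_+}{b}=-\rho'(\lambda).$$
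By the ergodic theorem for such chains \cite[Chapter 17]{MT}, almost surely
\begin{equation}\label{lln}
\frac{X_i\cdot e}{i}\to-\rho'(\lambda)<0,\qquad\frac{\tau_{i+1}+X_i\cdot e/c}{i}\to-D<0,\qquad\frac1{b(X_i)}=o(i).
\end{equation}
Hence, by \eqref{cub}, almost surely
$$\Xi:=\sum_{i\ge0}\int_{\tau_i}^{\tau_{i+1}}q(X_i,u(s,X_i))\,ds\le C\sum_{i\ge0}\frac{e^{A(\tau_{i+1}+X_i\cdot e/c)}}{b(X_i)}<\infty .$$

Let $\pi(t,x)=e^{-At-\lambda x\cdot e}\phi_-(x)h(t,x)/b(x)$. Inserting \eqref{duh} in $h=J*u$ and dropping the source gives
$$\pi(t,x)\ge\int_{\R^N}\int_0^t\mathsf p(\tau,y;t,x)\,e^{-\int_\tau^tq(y,u(s,y))ds}\,\pi(\tau,y)\,d\tau\,dy,$$
where $\mathsf p$ is the transition density of the chain. There is a ball $\mathcal B$ with $\pi\ge1/C$ on $[1,2]\times\mathcal B$. We start the chain from the uniform law on this set.

Let $V_n=\{|x|\le2n,\ x\cdot e\le-\rho'(\lambda)n/2\}$. The jumps have length at most $1$, so by \eqref{lln}, almost surely $X_n\in V_n$ for large $n$. Iterating the last inequality $n$ times, we get
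$$C\int_{V_n}\int_0^\infty\pi\,dt\,dx\ge\mathbb E\big[e^{-\Xi}\one_{\{X_n\in V_n\}}\big]\to\mathbb E\,e^{-\Xi}>0 .$$
The set $V_n$ meets $O(n^N)$ cells $k+\Q$. The estimate $|\nabla\log\hat h_\eps|\le C$ passes to $\eps=0$, and $1/b\in L^1(\Q)$. So one of these cells satisfies $e^{-\lambda k\cdot e}\hat h_0(k)\ge n^{-N}/C$. Since $-\lambda k\cdot e=AT$, the lemma follows.
\end{proof}

\end{document}
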